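\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Cx{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Uc{\mathcal{U}}
\def\eps{\varepsilon}
\def\no{\noindent}
\def\TV{{\rm TV}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

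\title{Multi-dimensional martingale optimal transport\\ needs exponentially many maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the line, the martingale version of Brenier's theorem says that the optimal plan is concentrated on two graphs when $c_{xyy}\neq0$. We show that the corresponding number of graphs in $\R^d$ is exponential in $d$. For every cost whose derivative $c_{xyy}$ is non-degenerate at one point of the diagonal, an open and dense condition, there is a non-empty open set of marginals for which every optimal martingale transport divides the mass almost evenly among at least $\max\{d+2,e^{d/32-\sqrt d}\}$ maps. For most values of $c_{xyy}$ the number is at least $2^{d/2}/d$, to be compared with De March's upper bound $2^d$ for cubic costs. The previous general lower bound was $d+2$, in even dimension and for specially constructed marginals. Hence no open condition on the cost can guarantee $d+1$ maps in any dimension $d\ge2$, or subexponentially many maps as $d\to\infty$. For generic costs, the marginals admitting an optimizer with fewer maps than our bound are nowhere dense.
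\end{abstract}

\section{Introduction}

Martingale optimal transport arose in mathematical finance, where its value is the highest price of an exotic option that is consistent with the observed vanilla prices, see Beiglb\"ock, Henry-Labord\`ere \& Penkner \cite{BHP} and Galichon, Henry-Labord\`ere \& Touzi \cite{GHT}. One maximizes $\E[c(X,Y)]$ over the martingales $(X,Y)$ with prescribed laws $\mu$ and $\nu$ on $\R^d$. By Strassen \cite{Strassen}, such martingales exist exactly when $\mu\preceq\nu$ in the convex order.

A central question of the theory is what replaces the theorem of Brenier \cite{Brenier}, by which classical optimal plans are given by one map. A martingale has to split mass, so one asks how many maps are needed. On the line, two maps suffice under the martingale Spence--Mirrlees condition $c_{xyy}\neq0$, by Beiglb\"ock \& Juillet \cite{BJ} and Henry-Labord\`ere \& Touzi \cite{HT}. In $\R^d$, counting constraints suggests $d+1$. Ghoussoub, Kim \& Lim \cite{GKL} proved this bound for the distance cost and discrete $\nu$, and conjectured it for the minimizers with general $\nu$.

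The tools for general costs are due to De March. Using the irreducible paving of De March \& Touzi \cite{DT}, he studied in \cite{DM1} the multi-dimensional version of the duality of Beiglb\"ock, Nutz \& Touzi \cite{BNT}, with dual optimizers on each component. In the companion paper \cite{DM2} he deduced that the targets of a point $x$ solve an equation
\begin{equation}\label{eq:first}
c_x(x,y)=L(y),\qquad\mbox{for some affine map }L\mbox{ depending on }x.
\end{equation}
For a non-degenerate cubic cost, B\'ezout's theorem then allows at most $2^d$ targets. Conversely, he showed how to build marginals from a set of solutions of \eqref{eq:first}. In this way he disproved the conjecture of \cite{GKL}, and obtained $d+2$ targets for non-degenerate costs in even dimension.

Two questions remain. The first is the gap between $d+2$ and $2^d$: B\'ezout's theorem counts complex solutions, and a well chosen open class of costs might have few real ones. The second is whether many targets can be more than an accident. The marginals of \cite{DM2} are computed from the desired plan, and after a small perturbation each point might select $d+1$ of its possible targets.

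We answer both questions. Every non-degenerate cost needs exponentially many maps, and it needs them on an open set of marginals. For the first question, we put $c_{xyy}$ in a balanced position and choose $L$ at random; the Kac--Rice formula then gives exponentially many real solutions of \eqref{eq:first}. For the second, we prove an entropy inequality which forces almost all points to use all of their possible targets.

Section \ref{sect:setting} introduces the definitions, and Section \ref{sect:main} states the results. Section \ref{sect:examples} applies them to distance costs. The transport arguments are in Section \ref{sect:proofs}, and Section \ref{sect:zeros}, which can be read independently, counts the real solutions.

\medskip

\no{\bf Notation}\quad Throughout, $d\ge2$, and $(X,Y)$ are the coordinates of $\Omega:=\R^d\times\R^d$. We write $B(x,r)$ for the closed Euclidean ball, and $|A|$, $\#A$, $\conv A$, $\aff A$ for the Lebesgue measure, the cardinality, the convex hull and the affine hull of a set $A$. A set \emph{spans} if its affine hull is $\R^d$. For a signed measure $m$, $m[f]$ is the integral of $f$ and $|m|_\TV$ is the total mass of $|m|$. On $\R^d$ we also use the norm
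$$\|m\|:=\int(1+|y|)\,|m|(dy).$$
For a finite measure $\pi$ on $\Omega$, $\pi_x$ is the conditional law of $Y$ given $X=x$. The gradient and the Hessian of $c$ in $x$ are $c_x$ and $c_{xx}$, and $c_{xy}$ is the Jacobian matrix of $y\mapsto c_x(x,y)$. A zero $y$ of a $C^1$ map $G$ is \emph{simple} if $DG(y)$ is invertible. Symmetric matrices are ordered as quadratic forms.

\section{Splittings and non-degenerate costs}\label{sect:setting}

\subsection{Preliminaries}

Let $\Kc$ be the set of pairs $(\mu,\nu)$ of probability measures on $\R^d$ with finite first moment such that $\mu\preceq\nu$ and $\mu$ is absolutely continuous. We equip it with the distance $\|\mu-\mu'\|+\|\nu-\nu'\|$. We denote by $\Mc(\mu,\nu)$ the set of couplings $\P$ of $\mu$ and $\nu$ with $\P_x[Y]=x$ for $\mu$-a.e.\ $x$.

The cost $c:\Omega\to\R$ is a Borel function. We call $\P\in\Mc(\mu,\nu)$ \emph{optimal} if it integrates $c$ and maximizes $\P[c]$ among the elements of $\Mc(\mu,\nu)$ that do so. Optimal plans exist, for instance, if $c$ is continuous and either $c$ has linear growth or $\nu$ has compact support. All our assumptions are invariant under $c\mapsto-c$, so the results also cover minimizers. We say that $\P$ is \emph{concentrated on $k$ graphs} if $Y\in\{S_1(X),\dots,S_k(X)\}$, $\P$-a.s., for some Borel maps $S_1,\dots,S_k$.

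\subsection{Splittings}

\begin{Definition}\label{def:splitting}
A \emph{splitting} of $c$ at $x_0\in\R^d$ is a spanning family of distinct points $y_1,\dots,y_n$, with weights $\theta_1,\dots,\theta_n>0$, such that

\no{\rm(i)} $\sum_l\theta_l=1$ and $\sum_l\theta_ly_l=x_0$;

\no{\rm(ii)} $c$ is $C^2$ near each $(x_0,y_l)$;

\no{\rm(iii)} for some affine map $L_0$, each $y_l$ is a simple zero of $G:=c_x(x_0,\cdot)-L_0$.
\end{Definition}

These are the configurations used in \cite[Theorem 2.2 (ii)]{DM2}.

\begin{Remark}\label{rmk:weights}
The matrix with columns $(1,y_l)$ has rank $d+1$, so nearby matrices have right inverses that depend continuously on them. Hence, if $y_l'$ is close to $y_l$ for all $l$ and $x$ is close to $x_0$, then $x$ is a convex combination of the $y_l'$ with weights that are affine in $x$ and close to the $\theta_l$.
\end{Remark}

\subsection{Non-degenerate costs}

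A \emph{quadratic map} is a map $Q:\R^d\to\R^d$ whose components are quadratic forms. We write $Q(\cdot,\cdot)$ for the associated symmetric bilinear map.

\begin{Definition}\label{def:nondeg}
{\rm(i)} A quadratic map $Q$ is \emph{non-degenerate} if it has no zero in $\Cx^d\setminus\{0\}$. In this case $n(Q)$ denotes the largest cardinality of a spanning set of simple real zeros of $Q-L$, over all affine maps $L$.

\no{\rm(ii)} The cost $c$ is \emph{non-degenerate at} $x_0$ if it is $C^3$ near $(x_0,x_0)$ and the quadratic map $Q_{x_0}(y):=\frac12c_{xyy}(x_0,x_0)[y,y]$ is non-degenerate.
\end{Definition}

This is the completeness at infinity of \cite{DM2}. On the line it would read $c_{xyy}(x_0,x_0)\ne0$. We use two classical facts. First, if $Q$ is non-degenerate, then by B\'ezout's theorem $Q-L$ has exactly $2^d$ complex zeros, counted with multiplicity. Second, there is a polynomial $\Res$ in the coefficients of $Q$, the resultant, which vanishes exactly on the degenerate maps and satisfies $\Res(k\circ Q\circ g)=\Res(Q)$ for all $k,g\in SL_d(\R)$, see \cite[Chapter 13]{GKZ}.

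\begin{Remark}\label{rmk:generic}
Non-degeneracy at $x_0$ is stable under $C^3$ perturbations. Any $C^3$ cost acquires it after an arbitrarily small smooth perturbation with compact support. Indeed, adding $s\sum_ix_iy_i^2$ near $(x_0,x_0)$ turns the resultant into a non-zero polynomial in $s$. Thus the condition is open and dense in $C^k(\Omega)$, $3\le k\le\infty$, and the costs that are non-degenerate on an unbounded set are residual.
\end{Remark}

\section{Main results}\label{sect:main}

\subsection{Exponentially many maps}

We set
$$N_d:=\max\big\{d+2,\ e^{d/32-\sqrt d}\big\}.$$

\begin{Theorem}\label{thm:main}
Let $c$ be non-degenerate at $x_0$, and $n:=n(Q_{x_0})$. Then $n\ge N_d$. For every $\eps>0$ there is an open set $\Uc\subset\Kc$, containing a pair with $C^\infty$ densities supported in $B(x_0,\eps)$, such that every optimal $\P$ with marginals $(\mu,\nu)\in\Uc$ satisfies
$$\Big|\,\P-\mu(dx)\otimes\frac1n\sum_{l=1}^n\delta_{T_l(x)}\Big|_\TV\le\eps$$
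for some Borel maps $T_1,\dots,T_n$ with disjoint ranges. In particular, for all Borel maps $S_1,\dots,S_k$,
\begin{equation}\label{eq:graphs}
\P\big[Y\in\{S_1(X),\dots,S_k(X)\}\big]\le\frac kn+\eps.
\end{equation}
\end{Theorem}

By Remark \ref{rmk:generic}, no non-empty open class of smooth costs has optimizers on fewer than $N_d$ graphs for all smooth marginals. In this sense the Spence--Mirrlees condition has no multi-dimensional analogue with $d+1$ maps. Moreover, the marginals for which few maps suffice are exceptional.

\begin{Corollary}\label{cor:generic}
Let $c$ be non-degenerate at every point of an unbounded set. Then the pairs admitting an optimal plan concentrated on fewer than $N_d$ graphs form a nowhere dense subset of $\Kc$.
\end{Corollary}

Both statements are deduced in Subsection \ref{subsect:main} from the next two theorems.

\subsection{Stability of splittings}

\begin{Theorem}\label{thm:stable}
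Let $(y_l,\theta_l)_{1\le l\le n}$ be a splitting of $c$ at $x_0$, and $\eps>0$. There are $\eta\in(0,\eps)$ and a probability measure $\nu_0$, with a $C^\infty$ density supported in $\bigcup_lB(y_l,\eps)$, such that:

\no{\rm(i)} $\mu\preceq\nu_0$ for every probability measure $\mu$ on $B(x_0,\eta)$ with mean $x_0$;

\no{\rm(ii)} if $(\mu,\nu)\in\Kc$, $\mu[B(x_0,\eta)]>1-\eta$ and $\|\nu-\nu_0\|<\eta$, then every optimal $\P\in\Mc(\mu,\nu)$ satisfies
$$\Big|\,\P-\mu(dx)\otimes\sum_{l=1}^n\theta_l\delta_{T_l(x)}\Big|_\TV\le\eps$$
for some Borel maps $T_1,\dots,T_n$ with disjoint ranges.
\end{Theorem}

The proof is completed in Subsection \ref{subsect:stable}.

\begin{Remark}
The martingale constraint only asks each point to visit $d+1$ of the $n$ clusters of $\nu_0$. It is optimality that makes it visit all of them. The norm on $\nu$ cannot be replaced by a Wasserstein distance, because for the distance cost $d+1$ targets suffice whenever $\nu$ is discrete \cite{GKL}; compare with Example \ref{ex:euclid}.
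\end{Remark}

\subsection{Real zeros of quadratic maps}

\begin{Theorem}\label{thm:zeros}
{\rm(i)} Every non-degenerate quadratic map satisfies $d+2\le n(Q)\le2^d$.

\no{\rm(ii)} Every non-degenerate quadratic map satisfies $n(Q)\ge e^{d/32-\sqrt d}$.

\no{\rm(iii)} Let $Q(y)=\big(\sum_{i,j}\xi_{aij}y_iy_j\big)_{1\le a\le d}$, with independent standard Gaussian coefficients. Then $n(Q)\ge2^{d/2}/d$ with probability tending to $1$ as $d\to\infty$.
\end{Theorem}

This is proved in Section \ref{sect:zeros}. Remark \ref{rmk:moderate} gives a further bound, which is better than (ii) in moderate dimension.

\begin{Remark}
The exponential order in Theorem \ref{thm:main} is sharp. For $c(x,y)=x\cdot Q(y)$ with $Q$ non-degenerate, and compactly supported $(\mu,\nu)\in\Kc$ whose irreducible components have dimension $d$, optimal kernels have at most $2^d$ atoms by \cite[Theorem 2.2 (i)]{DM2} and B\'ezout's theorem. For $d=2$ the two bounds agree. For large $d$ we do not determine the best base of the exponential. Note also that Corollary \ref{cor:generic} gives no lower bound on the proportion of the mass that is split, and that we do not address uniqueness of the optimizer.
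\end{Remark}

\section{Examples}\label{sect:examples}

Distance costs are not smooth on the diagonal, but Theorem \ref{thm:stable} applies to them directly. Let $c(x,y)=\pm\gamma(y-x)$ for a norm $\gamma$, and let $A$ be linear. A finite symmetric spanning set of simple zeros of $\nabla\gamma-A$, near which $\gamma$ is $C^2$, is a splitting at $0$ with equal weights.

\subsection{The Euclidean distance}

\begin{Example}\label{ex:euclid}
Let $\gamma=|\cdot|$, and let $A$ be diagonal with distinct entries $a_i>0$. The points $\pm e_i/a_i$ are zeros of $\nabla\gamma-A$. The Jacobian matrix there is $a_i(I-e_ie_i^\top)-A$, which is invertible. So $2d$ maps are needed on an open set of marginals. The failure of \cite[Conjecture 2]{GKL} was found in \cite{DM2}; we see that it survives perturbations of the marginals.
\end{Example}

\subsection{Other norms}

\begin{Example}
Let $\gamma$ be the $\ell^p$ norm, with $1\le p<\infty$ and $p\ne2$, and let $\lambda:=d^{1/p-1}$. At each $y\in\{-1,1\}^d$ we have $\nabla\gamma(y)=\lambda y$ and $D^2\gamma(y)=(p-1)\lambda(I-yy^\top/d)$. The eigenvalues of $D^2\gamma(y)-\lambda I$ are $(p-2)\lambda$ and $-\lambda$. So $2^d$ maps are needed on an open set of marginals.
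\end{Example}

\begin{Example}
Let $d\ge3$, and let $\gamma$ be $C^3$ near a point of its unit sphere. Choose linear coordinates in which this point is $(1,0)\in\R\times\R^{d-1}$ and $f(w):=\gamma(1,w)$ satisfies $\nabla f(0)=0$. Assume that the cubic form $D^3f(0)$ has no non-zero complex critical point, as is generically the case. For $t>0$,
$$\nabla\gamma(t,tw)=m(w)\big(1,F(w)\big),\qquad m:=f-w\cdot\nabla f,\qquad F:=\nabla f/m.$$
Since $F-\nabla f=O(|w|^3)$, the quadratic part of $F$ at $0$ is non-degenerate. By Theorem \ref{thm:zeros} and Lemma \ref{lem:transfer} below, there is an affine $L$ such that $F-L$ has at least $N_{d-1}$ simple zeros $w_l$ near $0$, spanning $\R^{d-1}$. Let $A$ be the linear map with $A(t,tw)=t(1,L(w))$. Then
$$(\nabla\gamma-A)(t,tw)=\big(m(w)-t\big)\big(1,L(w)\big)+m(w)\big(0,F(w)-L(w)\big),$$
so the points $m(w_l)(1,w_l)$ are simple zeros. So are their opposites, as $\nabla\gamma-A$ is odd. Hence a generic norm needs at least $2N_{d-1}$ maps on an open set of marginals.
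\end{Example}

\section{Proof of the main results}\label{sect:proofs}

\subsection{Local dual optimizers}

Let $U,V\subset\R^d$ be compact, with $c$ continuous on $U\times V$. Let $\Lc\subset C(U\times V)$ be the space of functions $\ell_x(y)+\psi(y)$, where $\psi$ is continuous and $\ell_x$ is an affine function depending continuously on $x$. A finite measure $\pi$ on $U\times V$ is \emph{$c$-maximal} if $\pi[c]\ge\pi'[c]$ for every finite measure $\pi'$ on $U\times V$ that agrees with $\pi$ on $\Lc$. If $\P$ is optimal and $\pi\le\P$, then $\pi$ is $c$-maximal, because $\P-\pi+\pi'$ is a martingale coupling with the same marginals as $\P$.

The following lemma is a version of the dual attainment on one component, see \cite{GKL} and \cite[Theorem 3.5]{DM1}. We include a proof since $\pi$ need not be a martingale measure.

\begin{Lemma}\label{lem:dual}
Let $\pi\neq0$ be $c$-maximal, and assume that $\conv\supp\pi_x$ contains a fixed ball $B$ for almost every $x$. There are a Borel set $E\subset U$ carrying the first marginal of $\pi$, and affine functions $(\ell_x)_{x\in E}$, such that
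\begin{equation}\label{eq:dual}
\ell_{x'}(y)-\ell_x(y)\ge c(x',y)-c(x,y)\qquad\mbox{for all }x,x'\in E,\ y\in\supp\pi_x.
\end{equation}
\end{Lemma}

\begin{proof}
The functional $p(g):=\inf\{\pi[f]:f\in\Lc,\ f\ge g\}$ is sublinear on $C(U\times V)$. By the Hahn--Banach theorem there is a linear functional $\pi'\le p$ with $\pi'[c]=p(c)$. It is positive and agrees with $\pi$ on $\Lc$, so $p(c)\le\pi[c]$. We may therefore choose $f^k=\ell^k+\psi^k\in\Lc$ with $f^k\ge c$ and $\sum_k\pi[f^k-c]<\infty$. Then $f^k\to c$ on a Borel set $\Gamma$ of full measure. Let $E$ be a Borel set of full measure on which $\pi_x[\Gamma_x]=1$ and $\conv\supp\pi_x\supset B$, where $\Gamma_x$ is the section of $\Gamma$. For $x,x'\in E$ and $y\in\Gamma_x$,
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\,(\ell^k_{x'}-\ell^k_x)(y)\ge c(x',y)-c(x,y).
\end{equation}
Every interior point $z$ of $B$ lies in $\conv\Gamma_x$. So the sequence $(\ell^k_{x'}-\ell^k_x)(z)$ is bounded below, and also above, by exchanging $x$ and $x'$. Fix $x_*\in E$. For each $x\in E$, the sequence of affine functions $\ell^k_x-\ell^k_{x_*}$ is thus bounded. By Tychonoff's theorem, these sequences have a joint cluster point $(\ell_x)_{x\in E}$. By \eqref{eq:liminf}, it satisfies \eqref{eq:dual} on $\Gamma_x$, and hence on $\supp\pi_x$ by continuity.
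\end{proof}

\subsection{General position}

\begin{Lemma}\label{lem:general}
After an arbitrarily small change of $L_0$, $y_l$ and $\theta_l$, a splitting at $x_0$ has the following property: for each $I\subset\{1,\dots,n\}$, the point $x_0$ is either outside $\conv\{y_l:l\in I\}$ or in its interior.
\end{Lemma}

\begin{proof}
For $L$ near $L_0$, the map $c_x(x_0,\cdot)-L$ has simple zeros $y_l(L)$, of class $C^1$ in $L$. A variation $\delta L$ moves $y_l$ by $(c_{xy}-DL)^{-1}\delta L(y_l)$. So $L\mapsto(y_l(L))_{l\in I}$ is a submersion wherever these points are affinely independent. For $\#I\le d$, the families indexed by $I$ whose convex hull contains $x_0$ form a null set. Thus, for almost every $L$ near $L_0$, $x_0$ is not in the convex hull of any affinely independent family of at most $d$ of the points $y_l(L)$. Carath\'eodory's theorem gives the property, and Remark \ref{rmk:weights} gives the new weights.
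\end{proof}

Until the end of Subsection \ref{subsect:stable} we fix a splitting with this property. Choose $r>0$ such that each set $\conv\{y_l:l\in I\}$ either contains $B(x_0,2r)$ or is disjoint from it, and put $B:=B(x_0,r)$. Choose a closed ball $U$ centered at $x_0$ and disjoint closed balls $V_l$ centered at $y_l$, with union $V$, so small that the following hold.

\medskip

\no(a) If $S\subset V$ is compact and $\conv S$ meets $B$, then $\conv S\supset B$.

\no(b) The cost is $C^2$ near $U\times V$. We fix a bound $\Lambda$ for the operator norm of $c_{xx}$ on $U\times V$.

\no(c) For $(x,L)$ near $(x_0,L_0)$, the equation $c_x(x,y)=L(y)$ has exactly one solution $\tau_l(x,L)$ in $V_l$, and $\tau_l$ is $C^1$.

\medskip

\no Here (a) holds because $\conv S$ is close in Hausdorff distance to one of the sets $\conv\{y_l:l\in I\}$, and (c) is the implicit function theorem. For small $\rho>0$, let
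$$V_l^\rho:=\{y\in V_l:|G(y)|\le\rho\},\qquad\nu^\rho(dy):=\sum_l\frac{\theta_l}{|V_l^\rho|}\mathbf 1_{V_l^\rho}(y)\,dy.$$
By the inverse function theorem, $V_l^\rho$ is diffeomorphic to a ball, it shrinks to $y_l$, and
\begin{equation}\label{eq:volume}
|V_l^\rho|\,|\det DG(y_l)|=(1+o(1))\,|B(0,\rho)|\qquad\mbox{as }\rho\to0.
\end{equation}

\subsection{The entropy inequality}

If a point neglects some targets, it sends more mass to the others, and the corresponding maps must expand volume more. Their Jacobians are controlled by a matrix which is affine in the target. By the barycenter constraint, the average of these matrices is essentially the Hessian of a single convex function, and the gradient of this function has a small range. The use of the concavity of $\log\det$ in this kind of comparison goes back to McCann \cite{McCann}.

\begin{Proposition}\label{prop:entropy}
For every $\beta\in(0,1)$, the following holds for all small enough $\rho>0$. Let $\pi=a(x)\,dx\otimes\pi_x$ be a non-zero $c$-maximal measure on $U\times V$. Assume that $a$ vanishes outside $B(x_0,\rho^2)$, that the second marginal of $\pi$ is at most $\nu^\rho$, and that $|\pi_x[Y]-x_0|\le\beta r$ almost everywhere. Then $\pi_x=\sum_lp_l(x)\delta_{T_l(x)}$ almost everywhere, for some Borel maps $T_l:\R^d\to V_l$, and
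\begin{equation}\label{eq:entropy}
\int e^{h(x)}a(x)\,dx\le(1+\beta)^{2d+1},\qquad\mbox{where }h:=\sum_lp_l\log\frac{p_l}{\theta_l}.
\end{equation}
\end{Proposition}

\begin{proof}
By (a), Lemma \ref{lem:dual} applies. We shrink $E$ by a $\pi$-null set so that every $x\in E$ satisfies $a(x)>0$, $\supp\pi_x\subset\bigcup_lV_l^\rho$, $|\pi_x[Y]-x_0|\le\beta r$ and $\conv\supp\pi_x\supset B$.

\medskip

\no\underline{Step 1:} We differentiate \eqref{eq:dual}. For $z\in B$ and $x\in E$, write $z=\sum_it_iz_i$ as a convex combination of points of $\supp\pi_x$. By \eqref{eq:dual} and (b),
\begin{equation}\label{eq:semiconvex}
\ell_{x'}(z)-\ell_x(z)\ge\sum_it_ic_x(x,z_i)\cdot(x'-x)-\frac\Lambda2|x'-x|^2,\qquad x'\in E.
\end{equation}
So $x\mapsto\ell_x(z)+\frac\Lambda2|x-x_0|^2$ has a supporting affine function at each point of $E$, with bounded slopes. It therefore extends to a convex function on $\R^d$. A convex function coincides with a $C^2$ function outside a set of arbitrarily small Lebesgue measure \cite{Alberti,Imomkulov}. We apply this for $d+1$ affinely independent points $z$. After removing a null set, $E$ becomes a countable disjoint union of Borel sets $E_j$ such that each point of $E_j$ is a density point of $E_j$, and $x\mapsto\ell_x$ agrees on $E_j$ with a $C^2$ map $x\mapsto\ell_x^j$ into the affine functions. For $x\in E_j$, set
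$$L_x(z):=\nabla_x\ell^j_x(z),\qquad K_x(z):=D^2_x\ell^j_x(z)+\Lambda I.$$
Both are affine in $z$. For $y\in\supp\pi_x$, the function $x'\mapsto\ell^j_{x'}(y)-c(x',y)$ attains its minimum over $E_j$ at the density point $x$. Hence
\begin{equation}\label{eq:orders}
c_x(x,y)=L_x(y)\qquad\mbox{and}\qquad0\le D^2_x\ell^j_x(y)-c_{xx}(x,y)\le K_x(y).
\end{equation}
For such $y$ we have $|c_x(x,y)-L_0(y)|\le\rho+\Lambda\rho^2$. Taking convex combinations, we obtain
\begin{equation}\label{eq:onB}
|L_x(z)-L_0(z)|\le\rho+\Lambda\rho^2\qquad\mbox{and}\qquad K_x(z)\ge0,\qquad\mbox{for all }z\in B.
\end{equation}
In particular $L_x\to L_0$ as $\rho\to0$, uniformly in $x$ and $\pi$.

\medskip

\no\underline{Step 2:} We bound the mass carried by each map. Put $T_l(x):=\tau_l(x,L_x)$ on $E$, and $T_l:=y_l$ elsewhere. By (c) and \eqref{eq:orders}, $\pi_x=\sum_lp_l(x)\delta_{T_l(x)}$ on $E$, where $p_l(x):=\pi_x[V_l]$. On $E_j$, $T_l$ is the restriction of the $C^1$ map $x\mapsto\tau_l(x,\nabla_x\ell_x^j)$, whose derivative satisfies
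$$\big(c_{xy}(x,y)-DL_x\big)DT_l(x)=D^2_x\ell_x^j(y)-c_{xx}(x,y)\qquad\mbox{at }y=T_l(x).$$
The first factor is uniformly close to $DG(y_l)$. For a Borel set $S\subset E_j$, the bound on the second marginal and the area formula give
$$\int_Sp_la\,dx\le\nu^\rho[T_l(S)]\le\frac{\theta_l}{|V_l^\rho|}\int_S|\det DT_l|\,dx.$$
With \eqref{eq:volume} and \eqref{eq:orders}, this shows that for small $\rho$,
\begin{equation}\label{eq:branch}
a(x)\frac{p_l(x)}{\theta_l}\le(1+\beta)\frac{\det K_x(T_l(x))}{|B(0,\rho)|}\qquad\mbox{for a.e. }x\in E\mbox{ with }p_l(x)>0.
\end{equation}

\medskip

\no\underline{Step 3:} We average over the maps. Let $b:=\pi_x[Y]$. Since $K_x$ is affine and $\log\det$ is concave,
$$\prod_{l:\,p_l(x)>0}\big(\det K_x(T_l(x))\big)^{p_l(x)}\le\det K_x(b).$$
The point $b':=x_0-(b-x_0)/\beta$ lies in $B$, and $K_x(b)+\beta K_x(b')=(1+\beta)K_x(x_0)$. So $K_x(b)\le(1+\beta)K_x(x_0)$ by \eqref{eq:onB}. Raising \eqref{eq:branch} to the power $p_l(x)$ and multiplying over $l$, we get
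\begin{equation}\label{eq:pointwise}
a(x)e^{h(x)}\le(1+\beta)^{d+1}\frac{\det K_x(x_0)}{|B(0,\rho)|}\qquad\mbox{for a.e. }x\in E.
\end{equation}

\medskip

\no\underline{Step 4:} We integrate. On $E_j$, the map $m(x):=L_x(x_0)+\Lambda(x-x_0)$ is the restriction of a $C^1$ map with derivative $K_x(x_0)$. By \eqref{eq:semiconvex} and \eqref{eq:orders}, there is a convex function $u$ on $\R^d$ with $m(x)\in\partial u(x)$ for all $x\in E$. Almost every vector is a subgradient of $u$ at no more than one point, since the conjugate of $u$ is differentiable almost everywhere on its domain. Moreover $m(E)\subset B(L_0(x_0),\rho+2\Lambda\rho^2)$ by \eqref{eq:onB}. The area formula yields
$$\int_E\det K_x(x_0)\,dx\le(1+2\Lambda\rho)^d\,|B(0,\rho)|.$$
With \eqref{eq:pointwise}, this proves \eqref{eq:entropy} once $2\Lambda\rho\le\beta$.
\end{proof}

\subsection{Stability of splittings}\label{subsect:stable}

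\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Lemma \ref{lem:general} we may use the setting above. We take $\eta:=\rho^2$ and let $\rho\to0$. All terms $o(1)$ below are uniform in $\mu$, $\nu$ and $\P$.

\medskip

\no(i) Let $\nu_l$ be a probability measure with a smooth density supported in $V_l^\rho$, within distance $\rho$ of the uniform law on $V_l^\rho$. Its mean $\bar y_l$ tends to $y_l$. By Remark \ref{rmk:weights}, each $x\in B(x_0,\eta)$ is a convex combination $\sum_l\lambda_l(x)\bar y_l$, where $\lambda_l$ is affine and $\lambda_l(x)=\theta_l+o(1)$. Set $\nu_0:=\sum_l\lambda_l(x_0)\nu_l$. For $\mu$ as in (i), the measure $\mu(dx)\otimes\sum_l\lambda_l(x)\nu_l$ belongs to $\Mc(\mu,\nu_0)$.

\medskip

\no(ii) We have $\|\nu-\nu^\rho\|\le\zeta:=\eta+\|\nu_0-\nu^\rho\|=o(1)$. Let $g:\R^d\to[0,1]$ be a density of $\nu\wedge\nu^\rho$ with respect to $\nu$, and
$$e(x):=\int\big(1-g(y)\big)\big(1+|y-x|\big)\,\P_x(dy).$$
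Then $\int_{B(x_0,\eta)}e\,d\mu\le(2+|x_0|)\zeta$. Define
$$\pi(dx,dy):=\mathbf 1_{\{|x-x_0|\le\eta,\ e(x)\le\sqrt\zeta\}}\,g(y)\,\P(dx,dy).$$
This measure is concentrated on $U\times V$, and it is $c$-maximal since $\pi\le\P$. Its first marginal is a measure $a(x)\,dx\le\mu$, its second marginal is at most $\nu^\rho$, and its mass is $1-o(1)$ by Markov's inequality. The martingale property gives $\int g(y)(y-x)\P_x(dy)=-\int(1-g(y))(y-x)\P_x(dy)$. So, for $\pi$-almost every $x$,
$$|\pi_x[Y]-x_0|\le\eta+\frac{\sqrt\zeta}{1-\sqrt\zeta}=o(1).$$
Thus Proposition \ref{prop:entropy} applies with any fixed $\beta$, for small $\rho$. As $0\le h\le e^h-1$, it follows that $\int ha\,dx=o(1)$. Pinsker's inequality $\sum_l|p_l-\theta_l|\le\sqrt{2h}$ now gives
$$\Big|\,\P-\mu\otimes\sum_l\theta_l\delta_{T_l}\Big|_\TV\le2\big(1-|\pi|_\TV\big)+\int\sqrt{2h}\,a\,dx=o(1).$$
The ranges of the $T_l$ lie in the disjoint balls $V_l$.
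\end{proof}

\subsection{Non-degenerate costs and generic marginals}\label{subsect:main}

\begin{Lemma}\label{lem:transfer}
Let $g:\R^d\to\R^d$ be $C^2$ near $x_0$, with non-degenerate quadratic part $Q:=\frac12D^2g(x_0)$, and let $n:=n(Q)$. For every $\eps>0$ there is an affine map $L$ such that $g-L$ has a spanning set of $n$ simple zeros $y_l\in B(x_0,\eps)$, and $x_0$ is a convex combination $\sum_l\theta_ly_l$ with $\theta_l>0$ and $\sum_l|\theta_l-1/n|\le\eps$.
\end{Lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be a spanning set of simple zeros of $Q-L'$. A translate of $Q$ differs from $Q$ by an affine map, so we may assume that $\sum_lz_l=0$. As $t\to0$, the maps
$$g_t(z):=t^{-2}\big(g(x_0+tz)-g(x_0)-tDg(x_0)z\big)$$
converge to $Q$ locally in $C^1$. So $g_t-L'$ has simple zeros $z_l(t)\to z_l$. Take $y_l:=x_0+tz_l(t)$ with $t$ small, and apply Remark \ref{rmk:weights} to the points $z_l(t)$.
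\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:zeros} gives $n\ge N_d$. Apply Lemma \ref{lem:transfer} to $g=c_x(x_0,\cdot)$, and then Theorem \ref{thm:stable} to the resulting splitting, both with a small tolerance, at most $\eps/2$. The conditions in Theorem \ref{thm:stable} (ii) define an open set $\Uc\subset\Kc$. It contains a smooth pair supported in $B(x_0,\eps)$ by Theorem \ref{thm:stable} (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
\no\underline{Step 1:} The compactly supported pairs are dense in $\Kc$. Indeed, given $\P\in\Mc(\mu,\nu)$, replace the part of $\P_x$ outside $B(0,R)$ by an atom of the same mass at its barycenter $z(x)$, with $z(x):=0$ if this part vanishes. This changes $\nu$ by at most $2\int_{|y|>R}(1+|y|)\,\nu(dy)$ in norm. Then condition on $\{|X|+|z(X)|\le R'\}$ with $R'$ large.

\medskip

\no\underline{Step 2:} Let $(\mu_1,\nu_1)\in\Kc$ be supported in a ball $K$. Choose a distant point $x_0$ at which $c$ is non-degenerate, and an affine function $\omega$ with $\omega\le-1$ on $K$ and $\omega\ge1$ on $K':=B(x_0,1)$. Apply Theorem \ref{thm:main} with $\eps<1/n$, and take $(\mu_0,\nu_0)\in\Uc$ supported in $K'$. For $\kappa\in(0,1)$, let
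$$(\mu_\kappa,\nu_\kappa):=(1-\kappa)(\mu_1,\nu_1)+\kappa(\mu_0,\nu_0).$$
It suffices to show that no pair close enough to $(\mu_\kappa,\nu_\kappa)$ has an optimal plan on fewer than $n$ graphs.

Let $(\mu,\nu)\in\Kc$ be at distance $\delta$ from $(\mu_\kappa,\nu_\kappa)$, and let $\P$ be optimal. Let $\P'$ be its restriction to $\{X\in K'\}$, with marginals $\mu'$ and $\nu'$. Then $\|\mu'-\kappa\mu_0\|\le\delta$. Since $(\nu_\kappa-\mu_\kappa)[\omega^+]=0$, the martingale property and Jensen's inequality give
$$\nu'[K]\le\nu'[\omega^-]=\P'\big[\omega^+(Y)-\omega^+(X)\big]\le(\nu-\mu)[\omega^+]=O(\delta).$$
Outside $K$ we have $\nu'\le\kappa\nu_0+|\nu-\nu_\kappa|$. Hence $\|(\nu'-\kappa\nu_0)^+\|=O(\delta)$. The negative part is supported in $K'$, and the masses of $\nu'$ and $\kappa\nu_0$ differ by at most $\delta$. So $\|\nu'-\kappa\nu_0\|=O(\delta)$.

After normalization, $\P'$ is optimal for its own marginals, and these lie in $\Uc$ for small $\delta$. By \eqref{eq:graphs}, it is not concentrated on fewer than $n$ graphs, and neither is $\P$.
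\end{proof}

\section{Counting the real zeros}\label{sect:zeros}

\subsection{Degenerations and spanning sets}

A \emph{degeneration} of $Q$ is a limit of maps $k\circ Q\circ g$ with $k,g\in GL_d(\R)$.

\begin{Lemma}\label{lem:span}
Let $Q$ be non-degenerate, and let $L$ be affine.

\no{\rm(i)} If $S\neq\emptyset$ is a set of simple real zeros of $Q-L$, then $n(Q)\ge\#S+d-\dim\aff S$.

\no{\rm(ii)} If $\bar Q$ is a degeneration of $Q$, then $\bar Q-L$ has at most $n(Q)$ simple real zeros.
\end{Lemma}

\begin{proof}
(i) By induction, it suffices to add one simple zero outside $\aff S$ when $S$ does not span. Let $\omega$ be a non-constant affine function vanishing on $S$, and let $G_w:=Q-L-\omega\,w$ for $w\in\R^d$. For $y\in S$, $G_w(y)=0$, and $\det DG_w(y)$ is a polynomial in $w$ that does not vanish at $0$. So these zeros remain simple for almost every $w$.

On $\{\omega\ne0\}$, the zeros of $G_w$ are the preimages of $w$ under $\Phi:=(Q-L)/\omega$, and $DG_w=\omega D\Phi$ at these points. The fibers of $\Phi$ are finite by B\'ezout's theorem. By the constant rank theorem, $D\Phi$ is therefore invertible somewhere. So $G_w$ has a simple zero in $\{\omega\neq0\}$ for all $w$ in a non-empty open set.

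\no(ii) Finitely many simple zeros persist under small perturbations of $\bar Q$. Changing coordinates, we get as many simple zeros of $Q-L'$ for some affine $L'$, and we apply (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros} (i)]
The upper bound is B\'ezout's theorem. The origin is a simple zero of $Q(y)-y$, so $n(Q)\ge d+1$ by Lemma \ref{lem:span}.

Let $d$ be even, and let $Q-L$ have $d+1$ simple real zeros. The critical values of $Q-L$ on $\Cx^d$ lie in a proper algebraic subset. After adding a suitable small real constant to $L$, all $2^d$ complex zeros are simple, and at least $d+1$ of them are real. The non-real ones come in pairs, so at least $d+2$ are real.

Let $d$ be odd. The function $a\mapsto\det Q(a,\cdot)$ is odd, so $Q(a,b)=0$ for some non-zero $a,b\in\R^d$. By non-degeneracy, $a$ and $b$ span a plane $\Pi$. As $Q(sa+tb)=s^2Q(a)+t^2Q(b)$ has no non-trivial complex zero, $Q(a)$ and $Q(b)$ span a plane $\Pi'$. Let $A$ be a linear map that vanishes on $\Pi$ and induces an isomorphism $\R^d/\Pi\to\R^d/\Pi'$. The four points $\pm a\pm b$ are zeros of $Q-Q(a)-Q(b)-\lambda A$. At each of them the derivative maps $\Pi$ onto $\Pi'$, so it is invertible for large $\lambda$. Lemma \ref{lem:span} gives $n(Q)\ge4+d-2$.
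\end{proof}

\begin{Remark}\label{rmk:moderate}
If $k(k+1)/2\le d$, then $n(Q)\ge2^k$ for an open dense set of maps $Q$. Indeed, the vectors $Q(e_i,e_j)$, $i\le j\le k$, are generically independent. After a linear change of the target, the first $k$ components of $Q$ equal $y_1^2,\dots,y_k^2$ on $\R^k\times\{0\}$. Replacing the other components by $0$ gives a degeneration $\bar Q$, and $\bar Q(y)=(1,\dots,1,y_{k+1},\dots,y_d)$ has $2^k$ simple solutions.
\end{Remark}

\subsection{Shifted Gaussian determinants}

We use the Kac--Rice formula in the following form, which follows from the coarea formula and Sard's theorem, see \cite[Chapter 6]{AW} and \cite{SS}. Let $F$ be a Gaussian element of a finite-dimensional space of smooth maps from a $k$-dimensional Riemannian manifold $M$ to $\R^k$, not necessarily centered. Assume that $F(v)$ has a density $p_v$ for every $v$. Then almost surely all zeros of $F$ are simple, and for every Borel $\Psi\ge0$,
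\begin{equation}\label{eq:KR}
\E\big[\#F^{-1}(0)\,\Psi(F)\big]=\int_M\E\big[\,|\det DF(v)|\,\Psi(F)\,\big|\,F(v)=0\big]\,p_v(0)\,dv.
\end{equation}
From now on $m:=d-1$, $\mathbb S$ is the unit sphere of $\R^d$, with area $|\mathbb S|$, and $W$ is an $m\times m$ matrix with independent standard Gaussian entries. For a linear map $\Sigma$ between $m$-dimensional Euclidean spaces, written in orthonormal bases, set
$$R(\Sigma):=\frac{\E|\det(W+\Sigma)|}{\E|\det W|}.$$

\begin{Lemma}\label{lem:det}
We have $(2\pi)^{-m/2}\,|\mathbb S|\;\E|\det W|=2$. Moreover, $R(\Sigma)$ is a non-decreasing function of the singular values of $\Sigma$, and
$$R(\Sigma)\ge\det\big(I+\Sigma^\top\Sigma/d\big)^{1/2}.$$
\end{Lemma}

\begin{proof}
By the orthogonal invariance of $W$, $R$ depends only on the singular values. For diagonal $\Sigma$, it is even and convex in each diagonal entry, which gives the monotonicity.

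Let $\hat\Sigma$ be $\Sigma$ with an additional zero column, and let $\hat W$ be a standard Gaussian $m\times d$ matrix. The field $v\mapsto(\hat W+\hat\Sigma)v$ has almost surely two zeros on $\mathbb S$. So \eqref{eq:KR} gives
$$2=(2\pi)^{-m/2}\,\E|\det W|\int_{\mathbb S}e^{-|\hat\Sigma v|^2/2}\,R\big(\hat\Sigma|_{v^\perp}\big)\,dv.$$
For $\Sigma=0$ this is the first claim. Restriction to a subspace does not increase singular values. Hence $1\le R(\Sigma)\,\E e^{-|\hat\Sigma v|^2/2}$, with $v$ uniform on $\mathbb S$. Write a standard Gaussian vector of $\R^d$ as $\xi=|\xi|v$. Jensen's inequality in $|\xi|^2$, whose mean is $d$, gives
$$\E e^{-|\hat\Sigma v|^2/2}\le\E e^{-|\hat\Sigma\xi|^2/(2d)}=\det\big(I+\Sigma^\top\Sigma/d\big)^{-1/2}.$$
\end{proof}

\subsection{The exponential lower bound}

We first choose coordinates by minimizing a norm over an orbit, following Kempf \& Ness \cite{KN}. The matrix $\sum_aQ_a^2$ below also governs the solvability criterion of Barvinok \& Rudelson \cite{BR}.

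\begin{Lemma}\label{lem:balance}
Every non-degenerate $Q$ has a degeneration $\bar Q(y)=(y\cdot Q_1y,\dots,y\cdot Q_my,0)$, where the symmetric matrices $Q_a$ satisfy
$$\tr Q_a=0,\qquad\tr(Q_aQ_b)=\delta_{ab},\qquad\sum_{a=1}^mQ_a^2\le I.$$
\end{Lemma}

\begin{proof}
The resultant is a non-zero constant on $\{k\circ Q\circ g:k,g\in SL_d(\R)\}$, so the closure of this set does not contain $0$. Take an element of the closure whose matrices $Q_1,\dots,Q_d$ minimize $\sum_a\tr Q_a^2$. Varying $k$ shows that the Gram matrix $(\tr Q_aQ_b)_{a,b}$ is orthogonal to all traceless symmetric matrices. Varying $g$ shows the same for $\sum_aQ_a^2$. So both are multiples of $I$. They have the same positive trace, and after scaling both equal $I$. An orthogonal change of the target preserves these properties and makes $\tr Q_a=0$ for $a<d$. Finally, multiply $Q_d$ by a factor tending to $0$.
\end{proof}

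\begin{proof}[Proof of Theorem \ref{thm:zeros} (ii)]
Let $\bar Q$ be as in Lemma \ref{lem:balance}, and let $A$ be a standard Gaussian $d\times d$ matrix. Let $Z$ be the number of zeros of $F(y):=Ay-\bar Q(y)$ in $\R^d\setminus\{0\}$. They are almost surely simple, so $n(Q)\ge\E Z$ by Lemma \ref{lem:span}.

\medskip

\no\underline{Step 1:} We compute $\E Z$. For $u\in\mathbb S$, put $q:=\bar Q(u)$, which is non-zero almost everywhere, and $J:=D\bar Q(u)$. Let $P$ be the orthogonal projection onto $q^\perp$. Since $Ju=2q$, the map $PJ$ vanishes on $u$. Let $\Sigma:u^\perp\to q^\perp$ be its restriction.

For $y=tu$ with $t>0$, the density of $F(y)$ at $0$ is $(2\pi t^2)^{-d/2}e^{-t^2|q|^2/2}$. Given $F(y)=0$, we have $Au=tq$ and $DF(y)u=-tq$, while $A|_{u^\perp}$ is still standard Gaussian. The conditional expectation of $|\det DF(y)|$ is therefore $t|q|\,R(t\Sigma)\,\E|\det W|$. By \eqref{eq:KR} in polar coordinates and Lemma \ref{lem:det},
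$$\E Z=\frac1{|\mathbb S|}\int_{\mathbb S}\int_0^\infty\sqrt{\frac2\pi}\,|q|\,e^{-t^2|q|^2/2}\,R(t\Sigma)\,dt\,du.$$
We keep only $t\ge\sigma:=d/\sqrt{12}$ and use the monotonicity of $R$. For a standard Gaussian variable $\xi$ and $s\ge0$, the probability of $\{|\xi|\ge s\}$ is $e^{-s^2/2}\,\E e^{-s|\xi|}\ge e^{-s^2/2-s}$. With $u$ uniform on $\mathbb S$, Jensen's inequality and Lemma \ref{lem:det} give
\begin{equation}\label{eq:logEZ}
\log\E Z\ge\frac12\,\E\log\det\Big(I+\frac d{12}\Sigma^\top\Sigma\Big)-\frac{\sigma^2}2\,\E|q|^2-\sigma\,\E|q|.
\end{equation}

\medskip

\no\underline{Step 2:} We estimate the moments. For any $d\times d$ matrix $M$,
$$\E(u\cdot Mu)^2=\frac{(\tr M)^2+\tr M^2+\tr M^\top M}{d(d+2)}\le\frac{(\tr M)^2+2\tr M^\top M}{d^2}.$$
Taking $M=Q_a$ gives $\sigma^2\,\E|q|^2\le m/6$. Let $H:=\frac d{12}J^\top J$ and $S:=\sum_aQ_a^2$, so that $\tr S^2\le\tr S=m$. The rows of $J$ are the vectors $2Q_au$ and $0$. Hence
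$$\E\tr H=\frac d3\,\E[u\cdot Su]=\frac m3,\qquad\E\tr H^2=\frac{d^2}9\sum_{a,b}\E(u\cdot Q_aQ_bu)^2\le\frac{m+2\tr S^2}9\le\frac m3.$$
The function $x^{-1}\log(1+x)=\int_0^1(1+sx)^{-1}ds$ is convex. Its tangent at $x=1$ gives
$$\log(1+x)\ge x\log2+\big(\log2-\tfrac12\big)(x-x^2),\qquad x\ge0.$$
Applying this to the eigenvalues of $H$, we obtain $\E\log\det(I+H)\ge\frac m3\log2$.

\medskip

\no\underline{Step 3:} We have $H=\frac d{12}J^\top PJ+ww^\top$, where $w:=\sqrt{d/12}\,J^\top q/|q|$. As the $Q_a$ are orthonormal, $|J^\top q|=2|\sum_aq_aQ_au|\le2|q|$, so $|w|^2\le d/3$. Therefore
$$\det(I+H)\le\Big(1+\frac d3\Big)\det\Big(I+\frac d{12}\Sigma^\top\Sigma\Big).$$
Inserting these estimates into \eqref{eq:logEZ} gives
$$\log\E Z\ge\Big(\frac{\log2}6-\frac1{12}\Big)m-\sqrt{\frac m6}-\frac12\log\Big(1+\frac d3\Big).$$
The coefficient of $m$ is $0.0321\ldots>1/32$. Since $\log(1+x)\le\sqrt x$, the last two terms together are at least $-0.7\sqrt d$. Hence $\log\E Z\ge d/32-\sqrt d$.
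\end{proof}

\subsection{Random quadratic maps}

The mean number of real zeros of a Gaussian system is given by the square root law of Shub \& Smale \cite{SS}; its variance is studied by Wschebor \cite{Wschebor}. Here the freedom to choose $L$ lets us prescribe one zero, and a first moment computation is then enough.

\begin{proof}[Proof of Theorem \ref{thm:zeros} (iii)]
Let $F:\mathbb S\to\R^m$ consist of $m$ independent forms with the law in the statement, and let $Z$ be its number of simple zeros. The law of $F$ is invariant under rotations of $\mathbb S$. The vector $F(e_d)$ is standard Gaussian and independent of the derivative at $e_d$, which we may write $\sqrt2\,W$. Let $\P^\circ$ be the law conditioned on $F(e_d)=0$, and $\Delta:=|\det W|/\E|\det W|$. By \eqref{eq:KR} and Lemma \ref{lem:det}, for $t>0$,
$$t\ge\E\big[Z\,\mathbf 1_{Z\le t}\big]=2^{1+m/2}\;\P^\circ\big[\Delta\,\mathbf 1_{Z\le t}\big].$$
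For $t:=2^{1+d/2}/d$, this gives
$$\P^\circ[Z\le t]\le\P^\circ\big[\Delta\le d^{-1/2}\big]+\sqrt{2/d}.$$
Now $|\det W|$ is a product of independent chi variables $\chi_1,\dots,\chi_m$. The variable $\log(\chi_j/\E\chi_j)$ has mean $-\frac1{4j}+O(j^{-2})$ and variance $\frac1{2j}+O(j^{-2})$. So $\log\Delta$ has mean $-\frac14\log d+O(1)$ and variance $O(\log d)$. By Chebyshev's inequality, $\P^\circ[Z\le t]\to0$.

The map $Q$ is almost surely non-degenerate. Let $O$ be a rotation, depending only on $Q(e_d)=(\xi_{add})_a$, that sends this vector to the last axis. The other coefficients of $O\circ Q$ are still independent standard Gaussian variables. So its first $m$ components form a system $F$ with law $\P^\circ$. Let $f$ be its last component. At a simple zero $v$ of $F$ we have $f(v)\ne0$, and $v/\sqrt{|f(v)|}$ is a simple zero of $O\circ Q-e_d$ or of $O\circ Q+e_d$. One of these two maps thus has at least $Z/2$ simple zeros. By Lemma \ref{lem:span}, $n(Q)\ge Z/2$, which exceeds $2^{d/2}/d$ with probability tending to $1$.
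\end{proof}

\end{document}
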